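# Equivalence Testing Is Hard for a VNP-Complete Family

Claude

*Autonomous unpublished manuscript*

## Abstract

Equivalence testing (ET) for a polynomial family asks, given a black box, for an invertible change of variables that turns a member of the family into the input. Efficient ET algorithms are known for the Permanent (Kayal, STOC 2012) and for the Hamiltonian Cycle polynomial $HC$ (Dewan, 2026). Dewan asked whether ET is hard for some natural VNP-complete family.

We show that ET is hard for an explicit VNP-complete family, obtained by weighting the monomials of the Nisan–Wigderson polynomial. Over $\mathbb C$ or $\mathbb R$, a polynomial time algebraic ET algorithm for this family implies $\mathrm{VP}=\mathrm{VNP}$. With the recently announced separation of these classes, the lower bound is unconditional. It holds for adaptive, randomised, non-uniform algorithms that can factor univariate polynomials, know the description of the target polynomial, and can evaluate the target at unit cost. If $\mathrm{VNP}\not\subseteq\overline{\mathrm{VP}}$, it also holds when the algorithm gets arbitrary complex numbers as advice.

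We also treat the Boolean model. Over every finite field, some VNP-complete family has no polynomial size ET circuits unless the polynomial hierarchy collapses.

## 1 Introduction

An $N$-variate polynomial $g$ is *equivalent* to $f$ if $g(\mathbf v)=f(R\mathbf v+\mathbf b)$ for an invertible matrix $R$ and a vector $\mathbf b$. Graph Isomorphism reduces to deciding equivalence of two given polynomials [AS05, Kay11]. Over finite fields, this problem lies in $\mathrm{NP}\cap\mathrm{coAM}$ [Thi98, Sax06].

**Equivalence testing.** In ET, the polynomial $f$ comes from a fixed family and $g$ is a black box. The algorithm must decide whether they are equivalent and, if so, find $R$ and $\mathbf b$. Randomised polynomial time algorithms are known, over suitable fields, for the Permanent and the Determinant [Kay12, GGKS19], for iterated matrix multiplication [KNST17], and for $HC$ [Dew26]. For the Nisan–Wigderson polynomial $NW_{q,k}$ [KSS14], the known algorithms either treat special cases [GS19] or have an exponent that grows with $k$ [BDS24].

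Much less is known about hardness. ET is NP-hard when the target ranges over a circuit class such as the sparse polynomials [BDSS24]. ET for the Determinant over $\mathbb Q$ is tied to integer factoring [GGKS19], but this difficulty is absent over $\mathbb C$ and over finite fields. Over those fields, we know of no earlier hardness result for a fixed family under a worst-case assumption. The work [Dew26] is motivated by the following question, posed there for natural families:

> *Can it be hard to test equivalence to a fixed VNP-complete family?*

The usual methods do not apply. A reduction cannot place its instance in the target, which is fixed, and it would have to answer queries to a VNP-complete polynomial. An information-theoretic argument also fails: the orbit has dimension at most $N^2+N$, so $O(N^2)$ generic queries determine the input within it.

We answer the question using hardness versus randomness. Recall that $HC_m=\sum_{\sigma}\prod_i x_{i,\sigma(i)}$, where $\sigma$ ranges over the $m$-cycles. It is multilinear of degree $m$ in $m^2-m$ variables.

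**Definition 1.1 (Weighted Nisan–Wigderson polynomials).** Let $m\ge2$, $M=m^2$ and $n=M^2-M$, and let $q$ be the least prime with $q\ge M^2$. For $1\le k\le q$, let $\mathcal P$ be the set of polynomials over $\mathbb F_q$ of degree less than $k$. For $\mathbf y=(y_{i,b})_{i,b\in\mathbb F_q}$ and $\varphi\in\mathcal P$, put

$$h_\varphi(\mathbf y)=HC_M\big(y_{0,\varphi(0)},\dots,y_{n-1,\varphi(n-1)}\big),\qquad f_{\mathbf y}(\mathbf z)=\sum_{\varphi\in\mathcal P}h_\varphi(\mathbf y)\prod_{i\in\mathbb F_q}z_{i,\varphi(i)}.$$

Let $\mathbf y^*$ have entries $e^{\sqrt p}$, with a new prime $p$ for each triple $(m,i,b)$. Define

$$f_{m,k}=f_{\mathbf y^*}(\mathbf z)\qquad\text{and}\qquad F_{m,k}=HC_m(\mathbf x)\cdot f_{m,k}(\mathbf z).$$

Replacing each weight $h_\varphi$ by $1$ gives $NW_{q,k}$. We list the pairs $(m,k)$ lexicographically. The family $\{f_{m,k}\}$ is then VNP-complete under affine projections. The family $\{F_{m,k}\}$ is VNP-complete under $p$-projections, and so is each of its subfamilies with $k$ fixed (Proposition 3.1).

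### 1.1 Our Results

We begin with the computational model. A *tester* for a polynomial $F$ gets a black box for some $g$ that is promised to be equivalent to $F$. It must output $(R,\mathbf b)$, with $R$ invertible and $g(\mathbf v)=F(R\mathbf v+\mathbf b)$. Every ET algorithm is a tester.

An *algebraic tester of cost $s$* has at most $s$ built-in complex constants and takes at most $s$ steps. In one step it may:

- perform an arithmetic operation;
- find a root of a nonzero univariate polynomial of degree at most $s$ whose coefficients it has computed;
- query $g$, or query $F$ itself;
- toss a coin, or branch on any predicate of its computed values.

We require only that on every promised input *some* execution succeeds. Each member of a family may have its own tester. This includes the model used over $\mathbb C$ in [Dew26].

The constants are *admissible* if each of them is an entry of $\mathbf y^*$ or lies in one field over which the entries of $\mathbf y^*$ are algebraically independent. For example, a tester may use $\mathbf y^*$ and any algebraic numbers.

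**Theorem 1 (ET is hard).** *Assume $\mathrm{VP}\ne\mathrm{VNP}$ over $\mathbb C$, and fix $k$ and $c$. For infinitely many $m$, every algebraic tester for $F_{m,k}$ with admissible constants and cost at most $m^c$ makes at least $(q-1)^{k/2}-2$ queries. The same holds for $f_{m,k}$. In particular, neither $\{F_{m,k}\}$ nor $\{f_{m,k}\}$ has such testers of polynomial cost.*

*Remarks.*

1. Two recent independent works announce that $HC$ has no polynomial size arithmetic circuits over any field ([Ant26, Ope26]; we use the statement as reported in [ADGS26]). Given that result, Theorem 1 is unconditional.
2. The finitely many constants of a uniform machine are admissible for all but finitely many $m$, since they generate a field of finite transcendence degree. So Theorem 1 covers all uniform machines, even when they are handed $\mathbf y^*$.
3. Theorems 1 and 2 also hold for testers over $\mathbb R$ with comparisons, because the inputs in the proofs can be chosen real.

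The restriction on constants can be removed under the border form of Valiant's conjecture [MS01, Bür04].

**Theorem 2 (Arbitrary advice).** *Assume $\mathrm{VNP}\not\subseteq\overline{\mathrm{VP}}$ over $\mathbb C$, and fix $k$. For infinitely many $m$, every algebraic tester for $F_{m,k}$, with arbitrary constants, has cost at least $(q-1)^{k/3}-2$. The same holds for $f_{m,k}$.*

Over a finite field $\mathbb F$, a *Boolean tester of size $s$* is a randomised Boolean circuit of size $s$ that succeeds with probability at least $2/3$. Its queries to $g$ and its output may lie in an extension of $\mathbb F$ of degree at most $s$, chosen with the circuit.

**Theorem 3 (Finite fields).** *Let $\mathbb F$ be any finite field. Unless the polynomial hierarchy collapses, some family that is VNP-complete over $\mathbb F$ under $p$-projections has no Boolean testers of polynomial size.*

*Remarks.*

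1. Each member of this family has the form $HC_m(\mathbf x)\gamma(\mathbf z)$. The family is not explicit, but the circuits may depend on it arbitrarily.
2. All our hard families have coefficients chosen for the proof. The theorems do not settle ET for a classical family with $0/1$ coefficients, such as the unweighted $NW_{q,k}$.

| Family | Model | ET | Assumption |
|---|---|---|---|
| Permanent, $HC$ [Kay12, Dew26] | algebraic, Boolean | easy | none |
| $f_{m,k}$, $F_{m,k}$ | algebraic, admissible constants | **hard** | $\mathrm{VP}\neq\mathrm{VNP}$ (announced) |
| $f_{m,k}$, $F_{m,k}$ | algebraic, all constants | **hard** | $\mathrm{VNP}\not\subseteq\overline{\mathrm{VP}}$ |
| Family of Theorem 3 | Boolean circuits | **hard** | PH does not collapse |

*Table 1: ET for VNP-complete families.*

### 1.2 Proof Techniques

Write $f=f_{m,k}$, and run a tester on $f(A\mathbf z)$ for a generic block-diagonal $A$. The proof of Theorem 1 has four steps.

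1. *Few queries should not collide.* Each query reads a linear combination of the weights. For any small set of query points fixed in advance, a generic $A$ creates no new linear dependence among these combinations (Lemma 3.1).

2. *Success gives an equation.* If no such dependence arises in the actual run, verifying the output gives an equation on the weights. If one does arise, then a low-degree polynomial in $A$, computed from the earlier answers, vanishes at $A$. A suitable derivative of it again gives an equation on the weights. In both cases the equation is easy to compute and has a nonzero gradient (Lemma 4.1).

3. *The equation computes $HC$.* Choose a weight $h_\varphi$ on which the gradient is nonzero, and vary only its arguments. Every other weight then depends on fewer than $k$ variables. Solving the equation for $h_\varphi$ gives a small circuit for $HC_{m^2}$ with gates for $HC_m$.

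4. *Recursion.* The size of this circuit is linear in the size of a circuit for $HC_m$. Repeated squaring of $m$ puts $HC$ in VP.

For Theorem 2 we run the tester $s+1$ times. This gives more equations than constants, so the constants can be eliminated. For Theorem 3 we replace the dimension count by a probability estimate. Appendix A describes the sources of these ideas.

## 2 Preliminaries

### 2.1 Notations and Definitions

A tuple is *generic* over a subfield $K\subseteq\mathbb C$ if its entries are algebraically independent over $K$. By the Lindemann–Weierstrass theorem, the numbers $e^{\sqrt p}$ are algebraically independent over $\overline{\mathbb Q}$.

Let $\sigma(m)$ be the arithmetic circuit size of $HC_m$ over $\mathbb C$. Let $\underline\sigma(m)$ be the least $S$ such that $HC_m$ is a coefficientwise limit of polynomials of circuit size $S$. Both functions are nondecreasing, because $HC_m$ is a projection of $HC_{m+1}$ (see [Dew26]). The family $HC$ is VNP-complete over every field [Val79]. Hence a polynomial bound on $\sigma$ gives $\mathrm{VP}=\mathrm{VNP}$, and one on $\underline\sigma$ gives $\mathrm{VNP}\subseteq\overline{\mathrm{VP}}$.

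A *program* is a straight-line computation with inputs and rational constants. Each instruction is an arithmetic operation, an evaluation of $HC_m$, or the choice of a *simple* root of a polynomial with computed coefficients. An *execution* assigns values to the inputs and instructions, with no division by zero.

Each instruction imposes one polynomial equation, whose derivative in the new value is nonzero. Near a given execution, all values are therefore holomorphic functions of the inputs. Derivatives of program values refer to these functions.

### 2.2 Algebraic and algorithmic preliminaries

The following standard lemmas are proved in Appendix B.

**Lemma 2.1 (Continuation).** *Let $\alpha$ be generic over $K$, and let $\beta$ be a tuple algebraic over $K(\alpha)$. There is a holomorphic map $\beta(\cdot)$ near $\alpha$, with $\beta(\alpha)=\beta$, such that every polynomial over $K$ vanishing at $(\alpha,\beta)$ vanishes at all $(\alpha',\beta(\alpha'))$.*

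**Lemma 2.2 (Implicit functions).** *Let $\Phi(\mathbf w,\zeta)=0$ be a system computed by a circuit of size $S$ with $HC_m$ gates. Suppose its Jacobian in $\zeta$ is invertible at a solution $(\mathbf w^0,\zeta^0)$. Then the degree-$M$ Taylor polynomial of each coordinate of the local solution $\zeta(\mathbf w)$ has circuit size at most $(SM)^{O(1)}\sigma(m)$, and border circuit size at most $(SM)^{O(1)}\underline\sigma(m)$.*

**Lemma 2.3 (Squaring).** *If $\psi(m^2)\le m^c\psi(m)$ for all $m\ge m_0\geq 2$, then $\psi(m)=O(m^c)$ along the sequence $m=m_0^{2^j}$. If $\psi$ is also nondecreasing, it is polynomially bounded.*

## 3 The Weighted Nisan–Wigderson Polynomials

This section gives three properties of the polynomials. The missing proofs are in Appendix B.

**Proposition 3.1.** *Both families lie in VNP. The polynomial $HC_m$ is a projection of $F_{m,k}$ for every $k$, and $HC_M$ is an affine projection of $f_{m,q}$.*

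Two distinct members of $\mathcal P$ agree at fewer than $k$ points. This gives the design property.

**Observation 3.1.** *Fix all entries of $\mathbf y$ except the $n$ arguments $\mathbf w$ of $h_\varphi$. Then $h_\varphi=HC_M(\mathbf w)$. Every other weight is multilinear in fewer than $k$ of the variables $\mathbf w$, and so has circuit size $O(2^k)$.*

Put $L=q^k$. Let $\Lambda$ be the $L$-dimensional space spanned by the monomials of $NW_{q,k}$. A point $\mathbf u$ consists of $q$ blocks $\mathbf u_i\in\mathbb C^q$, and we write

$$\widehat{\mathbf u}=\bigotimes_i\mathbf u_i\in(\mathbb C^q)^{\otimes q}.$$

Let $\pi:(\mathbb C^q)^{\otimes q}\to\mathbb C^{\mathcal P}=\Lambda^*$ keep the coordinates indexed by $(\varphi(i))_i$ for $\varphi\in\mathcal P$. Evaluation at $\mathbf u$ is the functional $\mathrm{ev}_{\mathbf u}=\pi(\widehat{\mathbf u})$ on $\Lambda$. The group $G=\mathrm{GL}_q(\mathbb C)^q$ acts blockwise on points and tensors.

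**Lemma 3.1 (Avoiding collisions).** *Let $U\subseteq\Lambda^*$ and $V\subseteq(\mathbb C^q)^{\otimes q}$ be subspaces with*

$$\dim V\cdot(\dim U+\dim V)<(q-1)^k.$$

*For some $Z\in G$, the map $\pi\circ Z$ is injective on $V$ and $\pi(ZV)\cap U=0$.*

## 4 Lower Bounds for Algebraic Testers

Write $f=f_{m,k}$ and $F=F_{m,k}$. We give the arguments for $F$. For $f$, omit the factor $HC_m$ throughout.

### 4.1 From a tester to equations

Fix a tester of cost $s$, with constants $\mathbf c$, that makes at most $Q-2$ queries, where $Q\le s+2$. The next lemma extracts one equation from one run. The points $\mathbf u_1,\dots,\mathbf u_t$ will come from earlier runs.

**Lemma 4.1.** *Let $K\subseteq\mathbb C$ be a field containing the entries of $\mathbf c$, of $\mathbf y^*$, and of points $\mathbf u_1,\dots,\mathbf u_t$ whose evaluation functionals are linearly independent. Suppose $Q(t+Q)<(q-1)^k$, and let $A\in G$ be generic over $K$.*

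*There is a program of size $(sL)^{O(1)}$ with inputs $\mathbf c,A,\mathbf u_1,\dots,\mathbf u_t$ and $a_1,\dots,a_r$, where $t<r\le t+Q$. It computes points $\mathbf u_{t+1},\dots,\mathbf u_r$ and a value $\tau$, and $\mathbf u_j$ does not depend on $a_j,\dots,a_r$. It has an execution in which:*

1. *$a_j=f(\mathbf u_j)$ for all $j$;*
2. *$\mathrm{ev}_{\mathbf u_1},\dots,\mathrm{ev}_{\mathbf u_r}$ are linearly independent;*
3. *$\tau=0$, and $\partial\tau/\partial a_j\ne0$ for some $j>t$.*

*Proof.* Take a successful run on $g=HC_m(\mathbf x)f(A\mathbf z)$, with output $(R,\mathbf b)$. Keep the instructions along this run and erase the coin tosses and branches. A root of multiplicity $\mu$ is a simple root of the $(\mu-1)$-th derivative, so all root instructions can be made simple.

Split each query into an evaluation of $HC_m$ and one of two kinds of query. A *direct* query returns $f(\mathbf p)$, and a *twisted* query returns $f(A\mathbf p)$. As the run proceeds, let

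- $U$ be the span of $\mathrm{ev}_{\mathbf u_1},\dots,\mathrm{ev}_{\mathbf u_t}$ and of $\mathrm{ev}_{\mathbf p}$ for the direct queries so far;
- $V$ be the span of $\widehat{\mathbf p}$ for the twisted queries so far.

We append a verification. The final space $V$ is a proper subspace, so there is a rational point $\mathbf v=(\mathbf x^0,\mathbf p^0)$ with $HC_m(\mathbf x^0)\neq0$ and $\widehat{\mathbf p^0}\notin V$. First compute $F(R\mathbf v+\mathbf b)$ by a direct query. Then make the twisted query at $\mathbf p^0$.

Suppose a query does not enlarge its space, $U$ or $V$. Its answer is then a linear combination of answers already known. Cramer's rule, applied to a fixed nonsingular minor, gives the coefficients from the query points without using $A$. Replace such a query by this computation.

Each remaining query defines the next point $\mathbf u_j$, equal to $\mathbf p$ or $A\mathbf p$, and its answer becomes the next input $a_j$. In the resulting program, the points $\mathbf p$ do not depend on the input $A$. There are two cases.

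*Case 1: the functionals $\mathrm{ev}_{\mathbf u_j}$ stay independent to the end.* The last query supplies $a_r$. Put

$$\tau=HC_m(\mathbf x^0)\,a_r-F(R\mathbf v+\mathbf b),$$

where the second term is the value computed before that query. The output is correct, so $\tau=0$. Also $\partial\tau/\partial a_r=HC_m(\mathbf x^0)\ne0$.

*Case 2: they first become dependent at $\mathbf u_{r+1}$.* Stop before this query is answered. Let $Z$ be a block-diagonal matrix of variables. In the matrix with rows $\mathrm{ev}_{\mathbf u_1},\dots,\mathrm{ev}_{\mathbf u_{r+1}}$, replace each twisted row $\mathrm{ev}_{A\mathbf p}$ by $\mathrm{ev}_{Z\mathbf p}$. By Lemma 3.1, some maximal minor $\rho(Z)$ is a nonzero polynomial. It has degree at most $qQ$, and $\rho(A)=0$.

Let $\mu\ge1$ be the order of vanishing of $\rho$ at $A$. Choose a rational direction $D$ with $\partial_D^\mu\rho(A)\ne0$, and put

$$\tau=\partial_D^{\mu-1}\rho(A).$$

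The program computes $\tau$ by evaluating determinants along the line $A+\lambda D$ and interpolating. In our execution $\tau=0$. The coefficients of $\rho$ do not depend on the input $A$, so the partial derivative of $\tau$ in $A$ along $D$ is nonzero.

All values of the execution are algebraic over $K(A)$. By Lemma 2.1, there are holomorphic functions $a_{t+1}(A'),\dots,a_r(A')$ such that

$$\tau\big(A',a_{t+1}(A'),\dots,a_r(A')\big)=0$$

for all $A'$ near $A$. The other inputs lie in $K$ and stay fixed. Differentiating along $D$ shows that $\partial\tau/\partial a_j\neq0$ for some $j>t$. ∎

**Proposition 4.1.** *Suppose $TQ^2<(q-1)^k$, and let $(A_1,\dots,A_T)\in G^T$ be generic over $\mathbb Q(\mathbf c,\mathbf y^*)$. There is a program of size $(sL)^{O(1)}$ with inputs $\mathbf c,A_1,\dots,A_T$ and $g\in\Lambda$, and outputs $\tau_1,\dots,\tau_T$. In an execution at $g=f$, these outputs vanish and their differentials in $g$ are linearly independent.*

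*Proof.* Apply Lemma 4.1 $T$ times, starting with $t=0$. Round $i$ uses $A_i$, all earlier points, and the algebraic closure of $\mathbb Q(\mathbf c,\mathbf y^*,A_1,\dots,A_{i-1})$. Join the programs, and compute each $a_j$ as $g(\mathbf u_j)$ from the $L$ coefficients of $g$.

The differential of $a_j$ in $g$ is $\mathrm{ev}_{\mathbf u_j}$ plus a combination of $da_1,\dots,da_{j-1}$. So the $da_j$ are independent. Each $d\tau_i$ is a combination of the $da_j$ from the first $i$ rounds, with a nonzero coefficient in round $i$. So the $d\tau_i$ are independent. ∎

### 4.2 From an equation to a circuit

**Proof of Theorem 1.** Suppose that for all large $m$ there is a tester with admissible constants, cost at most $m^c$, and fewer than $(q-1)^{k/2}-2$ queries. Apply Proposition 4.1 with $T=1$.

Let $K_0$ be generated by $A_1$ and by the constants other than the entries of $\mathbf y^*$. By admissibility and the choice of $A_1$, the tuple $\mathbf y^*$ is generic over $K_0$. Fixing the inputs in $K_0$ leaves a holomorphic function $\tau(\mathbf y,g)$ near $(\mathbf y^*,f)$. All values of the execution are algebraic over $K_0(\mathbf y^*)$, so Lemma 2.1 gives

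$$\tau(\mathbf y,f_{\mathbf y})=0\quad\text{for all }\mathbf y\text{ near }\mathbf y^*.\tag{1}$$

Choose $\varphi$ with $\partial\tau/\partial g_\varphi\ne0$. Fix $\mathbf y$ to $\mathbf y^*$ outside the arguments $\mathbf w$ of $h_\varphi$. For each $\psi\neq\varphi$, substitute for $g_\psi$ the circuit for $h_\psi$ from Observation 3.1.

Take $g_\varphi$ and the values of the instructions as unknowns. The equations of the instructions, together with $\tau=0$, form a square system with invertible Jacobian. By (1), its local solution has $g_\varphi=HC_M(\mathbf w)$. This polynomial equals its own Taylor polynomial of degree $M$.

Since $k$ and $c$ are fixed, the system has size $m^{O(1)}$. Lemma 2.2 gives $\sigma(m^2)\le m^{O(1)}\sigma(m)$ for all large $m$. By Lemma 2.3, $\mathrm{VP}=\mathrm{VNP}$, a contradiction.

For the last assertion, take $k>c/2$. Then $(q-1)^{k/2}-2>m^c$ for large $m$. ∎

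### 4.3 Eliminating arbitrary constants

Arbitrary constants may be hard functions of $\mathbf y^*$, so we treat them as unknowns. Eliminating them can produce multiple roots, and this is why border complexity appears. The next lemma is proved in Appendix C.

**Lemma 4.2.** *Let $\Phi=0$ be a system in $g\in\Lambda$ and auxiliary unknowns, computed by a circuit of size $S$ with $HC_m$ gates. Let $X$ be the set of solutions at which its Jacobian has full row rank. Suppose $\dim X<L$, and every $f_{\mathbf y}$ lies in the Zariski closure of the projection of $X$ to $\Lambda$. Then $\underline\sigma(M)\le(SL)^{O(1)}\underline\sigma(m)$.*

**Proof of Theorem 2.** Suppose that for all large $m$ there is a tester of cost $s$ with $(s+2)^3<(q-1)^k$. Apply Proposition 4.1 with $T=s+1$ and $Q=s+2$.

Fix the $A_i$, and take $\mathbf c$, $g$ and the values of the instructions as unknowns. Let $\Phi$ consist of the equations of the instructions and $\tau_1=\dots=\tau_T=0$. Then $\dim X\le L+s-T<L$, and our execution is a point of $X$ above $f_{\mathbf y^*}$.

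The closure of the projection of $X$ is defined over $\mathbb Q(A_1,\dots,A_T)$, and $\mathbf y^*$ is generic over this field. The closure therefore contains every $f_{\mathbf y}$. Lemmas 4.2 and 2.3 give $\mathrm{VNP}\subseteq\overline{\mathrm{VP}}$, a contradiction. ∎

## 5 Lower Bounds over Finite Fields

Fix a finite field $\mathbb F$ of characteristic $p$. In this section, $W=(\mathbb F^2)^{\otimes k}$ is the space of set-multilinear forms in $k$ pairs of variables, and $L=2^k$. For $\gamma\in W$, put $F_\gamma=HC_m(\mathbf x)\gamma(\mathbf z)$.

Let $H_m$ be the function computed by $HC_m$ over the degree-$m$ extension of $\mathbb F$. Let $\nu(m)$ be the least size of a nondeterministic Boolean circuit recognising the graph of $H_m$. The two lemmas below are proved in Appendix D.

**Lemma 5.1 (Testable polynomials are rare).** *For every $c$ there is a $c'$ such that, for large $m$ and $k=\lceil c'\log_2m\rceil$, some set $\mathcal Z\subseteq W$ satisfies:*

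1. *$\mathcal Z$ contains every $\gamma$ for which $F_\gamma$ has a Boolean tester of size $m^c$;*
2. *$|\mathcal Z|\le|W|/2$;*
3. *$\mathcal Z$ has a nondeterministic circuit of size $m^{O(1)}\nu(m)$.*

We use the standard generator of [NW94, BFNW93] in its relativised form [KvM02]. It combines the random self-reduction of a low-degree polynomial [Lip91], Yao's XOR lemma [GNW95] and Reed–Solomon designs. Each of the three reconstruction steps makes its oracle calls in parallel.

**Fact 5.1.** *For each $M$ there is a bit-valued function $\mathrm{Gen}(y,i)$, with $|y|=M^{O(1)}$ and $0\le i<2^M$, computed by a circuit of size $M^{O(1)}$ with $H_M$ gates, with the following property. Let $\ell\le2^M$. Suppose $D:\{0,1\}^\ell\to\{0,1\}$ accepts $(\mathrm{Gen}(y,i))_{i<\ell}$ for every $y$, but accepts at most $3/4$ of all strings. Then $H_M$ has a circuit of size $(\ell M)^{O(1)}$ with a single layer of $D$ gates.*

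**Lemma 5.2.** *Suppose $H_M$ has a circuit of size $S$ with a single layer of $D$ gates, and $D$ has a nondeterministic circuit of size $S'$. Then $\nu(M)\le (SM)^{O(1)}S'$.*

**Proof of Theorem 3.** Fix $c$, take $k$ and $\mathcal Z$ from Lemma 5.1, and put $M=m^2$. Convert bit strings to elements of $W$ by reducing blocks of $k+O(1)$ bits modulo $|\mathbb F|$, one block per coefficient. Choose the block length so that a uniform string gives a distribution within statistical distance $1/4$ of uniform. Let $D$ accept the strings that map into $\mathcal Z$. It accepts at most $3/4$ of all strings. Let $\gamma_y$ be the form obtained from the output of $\mathrm{Gen}(y,\cdot)$.

Suppose that for all large $m$, every $F_{\gamma_y}$ has a tester of size $m^c$. Fact 5.1 and Lemma 5.2 give $\nu(m^2)\le m^{O(1)}\nu(m)$. By Lemma 2.3 and padding, the graph of $HC$ over $\mathbb F$ has polynomial size nondeterministic circuits. As $HC$ is VNP-complete, such circuits can certify the number of satisfying assignments of a formula modulo $p$. By isolation [VV86], $\mathrm{coNP}\subseteq\mathrm{NP/poly}$, and the polynomial hierarchy collapses [Yap83].

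So, for each $c$, infinitely many $m$ have a seed $y$ for which $F_{\gamma_y}$ has no tester of size $m^c$. Choose such values $m_1<m_2<\cdots$ for $c=1,2,\dots$, each large enough that $k\le m_c$. Let the family equal the corresponding $F_{\gamma_y}$ at these indices and $HC_m$ at the others. It has no testers of polynomial size.

Each chosen $\gamma_y$ is nonzero, since the zero polynomial has a trivial tester. Thus $HC_m$ is a projection of the $m$-th member.

It remains to show membership in VNP. The coefficients of $\gamma_y$ are computed by circuits with $H_M$ gates whose size is polynomial in $m$, with an exponent independent of $c$. Each $\mathbb F_p$-coordinate of $H_M$ is a count modulo $p$, and $\mathrm P^{\mathrm{Mod}_p\mathrm P}=\mathrm{Mod}_p\mathrm P$ [BG92]. So for each $\alpha\in\mathbb F$, the indicator that a coefficient equals $\alpha$ is a $\#\mathrm P/\mathrm{poly}$ function modulo $p$. Valiant's criterion [Bür00, Proposition 2.20] places polynomials with such coefficients in VNP, and VNP is closed under sums and products. ∎

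## A Comparison with [KRST22] and other related works

**Comparison with [KRST22].** The closest work in technique is that of Kumar, Ramya, Saptharishi and Tengse. They use Reed–Solomon designs to make the output of the Kabanets–Impagliazzo generator [KI04] the coefficient vector of a VNP polynomial. They deduce that VNP has no efficient equations if the Permanent is exponentially hard. Our weights follow their construction.

A tester is not an equation of that kind. It is adaptive, it need only work on a single orbit, and its advice may depend on that orbit. Lemmas 3.1 and 4.1 are the new steps that turn a tester into equations. The nonzero gradient in Lemma 4.1 is what gives exact circuits, although the tester may compute functions of exponential degree.

**Other related works.** Hardness of recovering a change of variables for a random tensor is an assumption in cryptography [JQSY19]. Our results do not prove that assumption, since they concern black-box inputs with more coefficients than the tester has time to read.

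Stopping at the first collision is familiar from generic group lower bounds [Sho97]. Lemma 2.2 is the Newton iteration used in circuit factorisation [Kal89]. Lemma 4.2 is a statement about elusiveness in the sense of [Raz10]; its proof combines the hybrid argument of [KI04] with the perturbation method of [Bür04]. Removing advice by solving many instances appears in [Aar05]. Lemma 5.2 is the argument of [FF93] (see also [SU06]), with the dependence on $S'$ made explicit.

## B Missing Proofs from Sections 2 and 3

### B.1 Proof of Lemma 2.1

Let $\xi$ be a primitive element of $K(\alpha,\beta)$ over $K(\alpha)$. It is a simple root of its minimal polynomial, so it extends to a holomorphic root $\xi(\alpha')$ near $\alpha$. This embeds $K(\alpha,\beta)$ into the field of meromorphic germs at $\alpha$, fixing $K$. Each entry of $\beta$ is a polynomial in $\xi$ over $K(\alpha)$. Its image is holomorphic, because no nonzero polynomial over $K$ vanishes at $\alpha$. A field embedding preserves polynomial identities. ∎

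### B.2 Proof of Lemma 2.2

Let $J$ be the Jacobian at $(\mathbf w^0,\zeta^0)$, a constant matrix. Starting from $\zeta_0=\zeta^0$, put

$$\zeta_{j+1}=\zeta_j-J^{-1}\Phi(\mathbf w,\zeta_j).$$

Each step multiplies the error by a matrix that vanishes at $\mathbf w^0$. So $\zeta_M$ agrees with the solution through degree $M$. The iteration has size $(SM)^{O(1)}$ with $HC_m$ gates. Replace these gates by circuits and truncate to degree $M$ in $\mathbf w-\mathbf w^0$. The truncation costs a factor $O(M^2)$.

For border size, replace the gates by circuits whose polynomials converge to $HC_m$. The truncated output depends continuously on these polynomials. ∎

### B.3 Proof of Lemma 2.3

The ratio $\psi(m)/m^c$ does not increase when $m$ is squared. Every $m\ge m_0$ has a member of the sequence between $m$ and $m^2$. ∎

### B.4 Proof of Proposition 3.1

As a polynomial in $\mathbf y$ and $\mathbf z$, the form $f_{\mathbf y}$ is a sum of efficiently computable monomials indexed by pairs of a polynomial $\varphi$ and an $M$-cycle. It lies in VNP by Valiant's criterion. Substituting constants and multiplying by $HC_m$ preserve membership.

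Set $z_{i,b}=0$ for $b\ne0$. One monomial of $f_{m,k}$ survives, and its weight is nonzero. Suitable values of the $z_{i,0}$ make $f_{m,k}=1$, and hence $F_{m,k}=HC_m$.

For $k=q$, the set $\mathcal P$ consists of all functions on $\mathbb F_q$. Put

$$\lambda_i=\frac{w_i-y^*_{i,0}}{y^*_{i,1}-y^*_{i,0}}\ \text{ for } i<n,\qquad \lambda_i=0\ \text{ otherwise}.$$

Substitute $z_{i,0}=1-\lambda_i$ and $z_{i,1}=\lambda_i$, and set the other variables to zero. Since $HC_M$ is multilinear, the result is $HC_M(\mathbf w)$. ∎

### B.5 Proof of Lemma 3.1

The conclusion says that $ZV\to\Lambda^*/U$ is injective, which is an open condition on the subspace $ZV$. Take a diagonal one-parameter subgroup of $G$ with distinct weights on the standard basis tensors. Under it, $V$ converges to a coordinate subspace. So it suffices to treat a space $V$ spanned by basis tensors $e_a$, with $a\in\mathcal A\subseteq\mathbb F_q^q$.

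Let $\omega$ be a primitive $q$-th root of unity, and let $\alpha_i$ be independent uniform permutations of $\mathbb F_q$. Define invertible matrices by

$$Z_ie_b=\sum_{d\in\mathbb F_q}\omega^{\alpha_i(b)d}e_d.$$

Then $\pi(Ze_a)$ is the character $\varphi\mapsto\omega^{\sum_i\alpha_i(a_i)\varphi(i)}$ of the additive group $\mathcal P$. Let $\chi_a$ be this vector scaled to unit length. It is uniform over an orthonormal basis of $\mathbb C^{\mathcal P}$. So the orthogonal projection $P_U$ onto $U$ satisfies

$$\mathbb E\,\|P_U\chi_a\|^2=\dim U/q^k.$$

For $a\ne a'$, the vector $(\alpha_i(a_i)-\alpha_i(a'_i))_i$ has independent uniform nonzero entries at the positions where $a$ and $a'$ differ. We have $\chi_a=\chi_{a'}$ exactly when this vector is orthogonal to the Reed–Solomon code. Any $k$ columns of the generator matrix of the code are independent. So this event is impossible if there are at most $k$ such positions, and otherwise has probability at most $(q-1)^{-k}$.

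Add the number of coinciding pairs to $\sum_a\|P_U\chi_a\|^2$. By hypothesis, the total has expectation less than $1$. Fix a choice for which it is less than $1$. The $\chi_a$ are then distinct, hence orthonormal. A unit vector in both their span and $U$ would force $\sum_a\|P_U\chi_a\|^2\ge1$. ∎

## C Missing Proof from Section 4

### C.1 Proof of Lemma 4.2

The variety $X$ is smooth. The image of $\mathbf y\mapsto f_{\mathbf y}$ is irreducible, so it lies in the closure of the projection of one component $X'$ of $X$.

Number the coordinates of $\Lambda$ as $g_1,\dots,g_L$, and the weights as $h_1,\dots,h_L$. Since $\dim X'<L$, there is a least $j$ for which $g_1,\dots,g_j$ are algebraically dependent on $X'$. Their relations are generated by one irreducible polynomial $P$, and $P(h_1,\dots,h_j)=0$.

**Hybrid step.** Substitute $h_1,h_2,\dots$ into $P$ one at a time, and let $i$ be the first step at which the result is zero. Write $t=g_i$, and write $\mathbf v$ for the other $j-1$ coordinates. Fix the later coordinates and the entries of $\mathbf y$ outside the arguments $\mathbf w$ of $h_i$, keeping the polynomial before step $i$ nonzero. By Observation 3.1, we get a polynomial map $\gamma(\mathbf w)$ of circuit size $O(L2^k)=O(L^2)$ with

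$$P(\gamma(\mathbf w),t)=(t-HC_M(\mathbf w))^\mu P_1(\mathbf w,t),$$

where $\mu\ge1$ and $P_1(\mathbf w,HC_M(\mathbf w))\not\equiv0$.

In particular $P$ involves $t$, so the coordinates $\mathbf v$ are algebraically independent on $X'$. They define a submersion on a dense open subset of $X'$.

Call a zero $(\mathbf v,t)$ of $P$ *good* if it lifts to this subset and $t$ is a simple root of $P(\mathbf v,\cdot)$. The other zeros lie in a closed set of dimension less than $j-1$. Hence there is a nonzero polynomial $E(\mathbf v)$ such that all zeros with $E(\mathbf v)\ne0$ are good.

**Perturbation.** Choose $\eta$ such that $E(\gamma(\mathbf w)+\delta\eta)$ is nonzero as a polynomial in $(\delta,\mathbf w)$. Write it as $\delta^aE_1(\delta,\mathbf w)$, with $E_1(0,\mathbf w)\not\equiv0$. Choose $\mathbf w^0$ with

$$E_1(0,\mathbf w^0)\ne0\qquad\text{and}\qquad P_1(\mathbf w^0,HC_M(\mathbf w^0))\ne0.$$

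Take a closed disc $\Delta$ around $HC_M(\mathbf w^0)$ and a closed ball $B$ around $\mathbf w^0$. Choose them small enough that $P_1$ has no zero on $B\times\Delta$, that $E_1(0,\cdot)$ has no zero on $B$, and that $HC_M(B)$ lies in the interior of $\Delta$.

For small $\delta\ne0$ and all $\mathbf w\in B$, Rouché's theorem gives exactly $\mu$ roots of $P(\gamma(\mathbf w)+\delta\eta,\cdot)$ in $\Delta$. They are good, hence simple. As $B$ is simply connected, there is a holomorphic root $t_\delta(\mathbf w)$ on $B$. It converges uniformly to $HC_M(\mathbf w)$ as $\delta\to0$. So its degree-$M$ Taylor polynomial at $\mathbf w^0$ converges to $HC_M$.

**Computing the root.** Lift the good zero $(\gamma(\mathbf w^0)+\delta\eta,\,t_\delta(\mathbf w^0))$ to a point of $X'$ at which $\mathbf v$ is a submersion. There, the system

$$\Phi=0,\qquad \mathbf v=\gamma(\mathbf w)+\delta\eta$$

has full row rank in the unknowns of $\Phi$. Fix enough of these unknowns to make it square and nonsingular. Its local solution stays in $X'$ and so satisfies $P=0$. Its $t$-coordinate is therefore $t_\delta$. Lemma 2.2 bounds the border size of the Taylor polynomial of $t_\delta$ by $(SL)^{O(1)}\underline\sigma(m)$, uniformly in $\delta$. Let $\delta\to0$. ∎

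## D Missing Proofs from Section 5

### D.1 Proof of Lemma 5.1

Let $\Gamma=\mathrm{GL}_2(\mathbb F)^k$. Its elements span all linear operators on $W$, so it acts irreducibly on $W^*$. We first prove a collision bound by the usual Harder–Narasimhan argument.

**Claim D.1.** *For subspaces $U,V\subseteq W^*$ and uniform $A\in\Gamma$,*

$$\Pr[U\cap AV\ne0]\le\dim U\cdot\dim V/L.$$

*Proof.* The function $\phi(U)=\mathbb E\dim(U\cap AV)$ is $\Gamma$-invariant and satisfies

$$\phi(U_1+U_2)+\phi(U_1\cap U_2)\ge\phi(U_1)+\phi(U_2).$$

Hence the nonzero subspaces that maximise $\phi(U)/\dim U$ are closed under sums. The largest one is invariant, so it equals $W^*$. The maximum is therefore $\dim V/L$, and Markov's inequality gives the claim. ∎

**From a tester to a distinguisher.** Assume $k\le m$ and $L\ge m^c+5$, and suppose $F_\gamma$ has a tester of size $m^c$. Fix its coins so that it succeeds on $F_{\gamma\circ A}$ for at least half of the $A\in\Gamma$.

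Enlarge its working field to have at least $40m$ elements. Store a random point $\mathbf v$ over this field and the value $F_\gamma(\mathbf v)$. Accept if the output $R$ is invertible and the black box takes the stored value at $R^{-1}(\mathbf v-\mathbf b)$. Correct outputs are always accepted.

There are at most $2^{m^c}$ possible outputs, and each is correct for at most one input $F_{\gamma'}$. So the output is correct for at most $1/20$ of all $\gamma'\in W$. An incorrect output passes with probability at most $1/20$ over $\mathbf v$, since the degree is at most $2m$.

Fixing $\mathbf v$ gives a deterministic oracle circuit of size $s=m^{O(c)}$. It accepts $F_{\gamma\circ A}$ for at least half of the $A$, and accepts $F_{\gamma'}$ for at most $1/10$ of the $\gamma'$. The bound $s\geq m^c$ does not depend on $k$, so we can choose $c'$ with $L\ge12s^6$.

**The set $\mathcal Z$.** There are $2^{O(s\log s)}$ oracle circuits of size $s$, counting the choice of working field. By the Chernoff bound, there is a sample of $s^{O(1)}$ elements of $W$ that estimates the acceptance rate of each circuit to within $1/40$.

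Let $\mathcal Z$ consist of the $\gamma$ for which some circuit of size $s$ accepts $F_{\gamma\circ A}$ for at least half of the $A$, and accepts at most $1/8$ of the sample. This gives property 1.

For property 3, guess the circuit and run it on the sample and on all $|\Gamma|=L^{O(1)}$ translates. Each query needs a value of $HC_m$ over an extension of degree at most $s$. Lift its arguments to polynomials over $\mathbb F$ of degree less than $s$. Guess and verify the values of $H_m$ at $ms$ points of the degree-$m$ extension, and interpolate. There are enough points when $m$ is large. The total size is $m^{O(1)}\nu(m)$.

**Density.** Fix a circuit that accepts at most $1/8$ of the sample, and so at most $1/6$ of $W$. One run reads at most $s^2$ linear functionals over $\mathbb F$. For uniform $\gamma$, run it on $F_{\gamma\circ A_1},\dots,F_{\gamma\circ A_T}$, with $T=s^2$ and independent uniform $A_i$.

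Condition on the first $i-1$ runs and their group elements. Then $\gamma$ is uniform subject to the values of a space $U$ of functionals, with $\dim U\le s^4$.

Couple run $i$ with a run on a fresh uniform form. The space $V$ of functionals read by the latter is independent of $A_i$. As long as the translate by $A_i$ of the span read so far meets $U$ trivially, each new independent functional has a uniform value in both runs. So the runs can be coupled to agree unless $U\cap A_iV\ne0$. By Claim D.1, this has probability at most $s^6/L\le1/12$. Run $i$ therefore accepts with conditional probability at most $1/4$.

All $T$ runs thus accept with probability at most $4^{-T}$. If this circuit witnesses $\gamma\in\mathcal Z$, they all accept with probability at least $2^{-T}$. So it witnesses at most a $2^{-T}$ fraction of $W$. A union bound over the circuits gives property 2. ∎

### D.2 Proof of Lemma 5.2

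Given an input $\mathbf w$, take $J$ lines $\mathbf w+\lambda\mathbf d_j$ with independent uniform directions. On each line use the same $M+1$ nonzero values of $\lambda$. Each of these points is uniform, and the values of $H_M$ on one line determine $H_M(\mathbf w)$ by interpolation.

Let $\mu$ be the expected number of $D$ gates that output $1$ when the given circuit is run on the points of one line. It does not depend on $\mathbf w$. By Hoeffding's inequality and a union bound, for $J=(SM)^{O(1)}$ there is one choice of directions for which, for every $\mathbf w$, the total count is within $J/10$ of $J\mu$.

The nondeterministic circuit guesses the output of every $D$ gate, with a certificate for each $1$. It requires at least $J\mu-J/10$ ones. The true guess passes. Since there is a single layer of $D$ gates, their inputs do not depend on the guesses. In any passing guess, at most $J/5$ outputs are wrong. So a majority of the lines interpolate to $H_M(\mathbf w)$, and the circuit compares this majority with the claimed value. Its size is $(SM)^{O(1)}S'$. ∎
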